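\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}_L^d}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Logvinenko--Sereda theorems on the torus]
{A short proof of the scale-free Logvinenko--Sereda theorems on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egidi and Veseli\'c bounded the $L^p$-norm of a trigonometric polynomial with
frequencies in one box, or in finitely many boxes, by its $L^p$-norm on a thick
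set, uniformly in the size of the torus and the location of the boxes. We give
short, self-contained proofs of both theorems for all dimensions and all
$p\in[1,\infty]$. The idea is to estimate the $L^p$-norm of the maximum of the
function over a sliding window. Bernstein's inequality holds for this norm
without loss, so an interpolation error can be absorbed directly. For one box
the proof needs no decomposition into cubes, no Sobolev inequality and no
complex analysis, and it improves the exponent. For several boxes it needs the
Tur\'an--Nazarov inequality, of which we also give a short proof.
\end{abstract}

\maketitle

\section{Motivation and history}\label{sec:history}

A function with frequencies in a bounded set cannot be much smaller on a well
distributed set than it is on the whole space. The relevant notion of being
well distributed is the following.

\begin{definition}
Let $\gamma\in(0,1]$ and $a\in(0,\infty)^d$. A measurable set $S\subset\RR^d$
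is \emph{$(\gamma,a)$-thick} if $|S\cap Q|\geq\gamma|Q|$ for every translate $Q$
of $[0,a_1]\times\dots\times[0,a_d]$. It is \emph{thick} if this holds for some
$\gamma$ and $a$.
\end{definition}

By a \emph{box} with centre $\lambda\in\RR^d$ and sidelengths
$b\in(0,\infty)^d$ we mean the set $\lambda+\prod_j[-b_j/2,b_j/2]$. Logvinenko
and Sereda \cite{LS} and Kacnel'son \cite{Ka} showed that the norms of
$L^p(\RR^d)$ and $L^p(S)$ are equivalent on functions with Fourier support in a
given box, whenever $S$ is thick. Kovrijkine \cite{Ko} obtained the constant
$(C^d/\gamma)^{C(a\cdot b+d)}$. He also treated unions of $n$ boxes, with a
constant that does not depend on where they lie.

With applications to Schr\"odinger operators on large cubes in mind, Egidi and
Veseli\'c \cite[Theorems 2.1 and 2.2]{EV} proved the periodic counterparts of
these two results, with constants independent of the periods. These are the
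theorems reproved here.

For one box, the proof in \cite{EV} follows Kovrijkine, as does the abstract
version in \cite{ES}. The domain is covered by cubes, which are sorted into good
and bad ones. In a good cube one finds a point where all derivatives are
controlled, and continues the function to a complex polydisc. One then applies
an estimate for analytic functions that rests on the inequalities of Jensen,
Harnack and Remez.

Simpler arguments have appeared since. Lagrange interpolation at separated
points, used by Nazarov, Sodin and Volberg \cite{NSV} for quasianalytic
functions, can replace the complex analysis; see also Kukavica and Li
\cite{KL}. Green, Le Balc'h, Martin and Orsoni \cite[Section 3]{GLMO} combine
it with Bernstein's inequality to prove spectral inequalities in one dimension.
Badalucco and Franchi \cite[Appendix A]{BF} sketch a proof of Kovrijkine's bound
in $L^2(\RR)$ that uses interpolation, good intervals and a Sobolev inequality.
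Marbach \cite[Appendix A.5]{Ma} proves a Logvinenko--Sereda inequality in
$L^2(\RR^d)$ cell by cell, without sorting the cells and without Harnack's
inequality.

For several boxes, \cite{Ko} and \cite{EV} quote Nazarov's extension of
Tur\'an's lemma to measurable sets \cite[Theorem 1.5]{Na}. Friedland \cite{Fr}
has recently given a modular proof of that theorem, based on Tur\'an's lemma for
intervals, Cartan's covering lemma and the weak type bound for the Hilbert
transform.

Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion}
compares our proofs with the earlier ones. Section~\ref{sec:tools} contains four
elementary lemmas, and Sections~\ref{sec:one} to~\ref{sec:turan} prove the three
theorems. The proof for one box is complete at the end of
Section~\ref{sec:one}.

\section{Results on band-limited functions on tori}\label{sec:results}

For $L\in(0,\infty)^d$ let $\TT=\prod_j[0,2\pi L_j]$ and
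$\Gamma_L=\prod_jL_j^{-1}\ZZ$. The Fourier coefficients $\widehat f$ of
$f\in L^p(\TT)$ are indexed by $\Gamma_L$. If $\supp\widehat f$ is bounded, we
identify $f$ with the finite sum $\sum_\xi\widehat f(\xi)e^{i\xi\cdot x}$ on
$\RR^d$. \emph{Periodic} always refers to the period cell $\TT$.

Unless stated otherwise, $p\in[1,\infty]$, and $S\subset\RR^d$ is
$(\gamma,a)$-thick with $a_j\leq2\pi L_j$ for $j=1,\dots,d$.

\begin{theorem}\label{thm:one}
If $f\in L^p(\TT)$ and $\supp\widehat f$ lies in a box with sidelengths $b$,
then
\[
 \|f\|_{L^p(\TT)}\leq
 \Big(\frac{44^d}{\gamma}\Big)^{3\,a\cdot b+\frac1p}\|f\|_{L^p(S\cap\TT)}.
\]
\end{theorem}

This contains \cite[Theorem 2.1]{EV}, where the constant is
$(c^d/\gamma)^{c\,a\cdot b+(6d+1)/p}$ with an absolute constant $c$. The next
statement is \cite[Theorem 2.2]{EV}, with an explicit constant.

\begin{theorem}\label{thm:many}
If $f\in L^p(\TT)$ and $\supp\widehat f$ lies in a union of $n$ boxes, each with
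sidelengths $b$, then, with $\tilde c=5\cdot10^5$,
\[
 \|f\|_{L^p(\TT)}\leq
 \Big(\frac{\tilde c^{\,d}}{\gamma}\Big)^{(\tilde c^{\,d}/\gamma)^n\,a\cdot b
 +n-1+\frac1p}\|f\|_{L^p(S\cap\TT)}.
\]
\end{theorem}

Most of the difficulty of Theorem~\ref{thm:many} lies in the following form of
the Tur\'an--Nazarov inequality, so we prove it too. It is known, with a smaller
constant; see \cite[Theorem 1.5]{Na} and \cite[Lemma 3]{Ko}. It is not used for
Theorem~\ref{thm:one}.

\begin{theorem}[Nazarov]\label{thm:turan}
Let $\mu_1\leq\dots\leq\mu_N$ be real numbers, and let $P$ solve
$\prod_{j=1}^N(\frac{\mathrm d}{\mathrm dt}-i\mu_j)P=0$. Then every measurable
$E\subset[0,1]$ with $|E|>0$ satisfies
\[
 |P(0)|\leq\Big(\frac{2600}{|E|}\Big)^{N-1}\sup_E|P|.
\]
\end{theorem}

The companion result of \cite{EV} on Schr\"odinger operators with a potential
rests on unrelated methods and is not considered here.

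\section{Optimality and comparison with earlier proofs}\label{sec:discussion}

By \cite[Example 3.1]{EV}, the exponent in Theorem~\ref{thm:one} has to grow
linearly with the size of the box. The parts of the two exponents that remain as
$b\to0$ cannot be lowered.

\begin{example}
Let $d=1$, $a=2\pi L=1$, $S=\ZZ+[0,\gamma]$ and $f(x)=(1-e^{2\pi ix})^{n-1}$.
The frequencies of $f$ lie in $n$ arbitrarily short intervals. We have
$\|f\|_{L^p([0,1])}\geq|\widehat f(0)|=1$, whereas
$\|f\|_{L^p([0,\gamma])}\leq(2\pi)^{n-1}\gamma^{n-1+1/p}$.
\end{example}

\begin{remark}
The characterization of thick sets in \cite[Theorem 2.3]{EV} follows at once.
Since thickness is translation invariant, Theorem~\ref{thm:one} holds on every
translate of $\TT$. Conversely, suppose that $p<\infty$ and that such an
inequality holds for a measurable set $S$ on all translates of one cell, with
one constant. Testing it on $f=1$ shows that $S$ is thick.
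\end{remark}

\begin{remark}[One box]
An interpolation error involves the \emph{supremum} of a derivative, whereas the
theorem concerns $L^p$-norms. In \cite{BF}, and in \cite[Section 6]{EV}, this
gap is bridged by a Sobolev inequality on each cell of a covering. We put a
supremum on the left-hand side as well, and average over all positions of the
window. The same norm then appears on both sides, and the gap does not arise.

This removes the covering, the good and bad cells, the Sobolev inequality and
the rescaling, and it treats all $d$ and $p$ together. It also loses no constant
in the error term. A single interpolation node therefore suffices when
$a\cdot b$ is small, which is why the additive term in the exponent is $1/p$.

The individual ingredients are classical. The norm is of Wiener amalgam type,
familiar from sampling theory \cite{FG}. Lemma~\ref{lem:bernstein} is
M.~Riesz's proof of Bernstein's inequality; see \cite[Chapter 11]{Bo}. The
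passage to a segment in Lemma~\ref{lem:segment} is the device of \cite{BG} and
of \cite{Ko}, where it is credited to Nazarov. Lemma~\ref{lem:lagrange} is the
interpolation estimate used in \cite{NSV,GLMO,BF}. Absorbing a remainder by
Bernstein's inequality occurs already in \cite{Ko}.
\end{remark}

\begin{remark}[Several boxes]
We keep Kovrijkine's plan of approximating $f$ by exponential polynomials. The
window norm reduces the remainder estimate to one line. A telescoping partition
of unity replaces the induction over overlapping boxes.

For Theorem~\ref{thm:turan} we follow Nazarov in removing an extreme frequency
by differentiation. Like Friedland, we run the induction on geometric means over
$E$. Both authors treat small and large spectral diameter separately and use
Tur\'an's lemma. Our addition is a weighted maximum on a disc. Measured in this
norm, the size of the derivative itself controls the number of zeros, and it
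cancels from the induction step. The two cases merge, and the lemmas of Tur\'an
and Cartan are not needed. Unlike \cite{Na,Fr}, we consider only real
frequencies.
\end{remark}

\section{Analytic tools}\label{sec:tools}

Let $W=\prod_j[0,2a_j]$. For a bounded continuous function $g$ on $\RR^d$ put
\[
 g^*(x)=\max_{x+W}|g|,\qquad \|g\|_*=\|g^*\|_{L^p(\TT)}.
\]
Then $\|g\|_{L^p(\TT)}\leq\|g\|_*<\infty$. If $|g|$ is periodic, so is $g^*$,
and translating $g$ does not change $\|g\|_*$. For such $g$ and every finite
complex measure $\omega$ on $\RR^d$, Minkowski's inequality gives
\begin{equation}\label{eq:young}
 \|\omega*g\|_*\leq\|\omega\|\,\|g\|_*,
\end{equation}
where $\|\omega\|$ is the total variation. For smooth $g$ and $m\in\NN$ put
\[
 R_mg=\sum_{|\alpha|=m}\frac{(2a)^\alpha}{\alpha!}\,(\partial^\alpha g)^*.
\]
If $y$ and $y+v$ lie in $x+W$, then $|v_j|\leq2a_j$, and the chain rule gives
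\begin{equation}\label{eq:chain}
 \frac1{m!}\Big|\frac{\mathrm d^m}{\mathrm dt^m}\,g(y+tv)\Big|\leq R_mg(x),
 \qquad0\leq t\leq1.
\end{equation}

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $g$ be a linear combination of exponentials $e^{i\xi\cdot x}$ whose
frequencies lie in one coset of $\Gamma_L$ and satisfy $|\xi_j|\leq\sigma_j$,
where $\sigma\in(0,\infty)^d$. Then
$\|\partial^\alpha g\|_*\leq\sigma^\alpha\|g\|_*$ for all $\alpha$, and
\[
 \|R_mg\|_{L^p(\TT)}\leq\frac{(2\,a\cdot\sigma)^m}{m!}\,\|g\|_*.
\]
\end{lemma}

\begin{proof}
The Fourier series of the triangular wave gives
\[
 i\xi_j=\frac{4\sigma_j}{\pi^2}\sum_{k\in\ZZ}\frac{(-1)^k}{(2k+1)^2}
 \exp\Big(\frac{(2k+1)\pi i\,\xi_j}{2\sigma_j}\Big),\qquad|\xi_j|\leq\sigma_j.
\]
The moduli of the coefficients add up to $\sigma_j$, so $\partial_jg=\omega*g$
with $\|\omega\|=\sigma_j$. All derivatives of $g$ have periodic modulus. Apply
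\eqref{eq:young} repeatedly, and then the multinomial theorem.
\end{proof}

Thickness enters only through the next lemma. From now on, $\eta=4^{-d}\gamma$.

\begin{lemma}\label{lem:segment}
Let $f$ be continuous with periodic modulus. There is a function $h\geq0$ with
\begin{equation}\label{eq:h}
 \|h\|_{L^p(\TT)}=\eta^{-1/p}\|f\|_{L^p(S\cap\TT)}
\end{equation}
that has the following property. For every $x\in\TT$ there are points $y$ and
$y+v$ in $x+W$ such that $|f(y)|=f^*(x)$ and the compact set
\[
 E=\{t\in[0,1]:|f(y+tv)|\leq h(x)\}
\]
has measure at least $\eta$.
\end{lemma}

\begin{proof}
Let $\tilde S$ be the periodic extension of $S\cap\TT$. Since
$a_j\leq2\pi L_j$, every interval of length $2a_j$ contains an interval of
length $a_j$ that lies between two consecutive multiples of $2\pi L_j$. So $x+W$
contains a box with sidelengths $a$ inside a single period cell, and
\[
 |\tilde S\cap(x+W)|\geq2^{-d}\gamma|W|=2^d\eta|W|.
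\]
Let $h$ be the constant $\|f\|_{L^\infty(S\cap\TT)}$ if $p=\infty$, and
otherwise let
\[
 h(x)^p=\frac1{\eta|W|}\int_{\tilde S\cap(x+W)}|f|^p.
\]
Fubini's theorem and periodicity give \eqref{eq:h}. By Chebyshev's inequality,
the part of $\tilde S\cap(x+W)$ where $|f|>h(x)$ has measure at most $\eta|W|$.
Hence $A=\{z\in x+W:|f(z)|\leq h(x)\}$ satisfies
$|A|\geq(2^d-1)\eta|W|\geq d\eta|W|$.

Let $y$ be a maximum point of $|f|$ on $x+W$. For a unit vector $\theta$, let
$\ell(\theta)\geq0$ be maximal with $y+\ell(\theta)\theta\in x+W$, and let
$E_\theta=\{t\in[0,1]:y+t\ell(\theta)\theta\in A\}$. In polar coordinates around
$y$,
\[
 \int\ell(\theta)^d\,|E_\theta|\dd\theta
 \geq\int\ell(\theta)^d\int_{E_\theta}t^{d-1}\dd t\dd\theta
 =|A|\geq d\eta|W|=\eta\int\ell(\theta)^d\dd\theta.
\]
Thus $|E_\theta|\geq\eta$ for some $\theta$, and we take $v=\ell(\theta)\theta$.
\end{proof}

\begin{lemma}\label{lem:lagrange}
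Let $m\geq1$, let $u\in C^m[0,1]$, and let $E\subset[0,1]$ be compact with
$|E|\geq\eta$. Then
\[
 |u(0)|\leq\Big(\frac{2e}{\eta}\Big)^{m-1}\max_E|u|
 +\frac1{m!}\max_{[0,1]}|u^{(m)}|.
\]
\end{lemma}

\begin{proof}
Multiplying by a constant of modulus one so that $u(0)\geq0$, and taking the
real part, we may assume that $u$ is real. The case $m=1$ is the mean value
theorem, so let $k=m-1\geq1$. The function $t\mapsto|E\cap[0,t]|$ is
$1$-Lipschitz and maps $E$ onto $[0,|E|]$. For $j=0,\dots,k$ choose $t_j\in E$
where it equals $j\eta/k$. Then $|t_i-t_j|\geq|i-j|\eta/k$.

The Lagrange polynomial of $u$ with these $m$ nodes differs from $u$ on $[0,1]$
by at most $\max|u^{(m)}|/m!$. Its modulus at $0$ is at most $\max_E|u|$ times
\[
 \sum_{j=0}^k\prod_{i\neq j}\frac{t_i}{|t_i-t_j|}
 \leq\sum_{j=0}^k\frac{(k/\eta)^k}{j!\,(k-j)!}
 =\frac{(2k/\eta)^k}{k!}\leq\Big(\frac{2e}{\eta}\Big)^k.\qedhere
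\]
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\beta>0$ and $m=\lceil3\beta\rceil$. If $X,Y\in[0,\infty)$ satisfy
$X\leq Y+\frac{\beta^m}{m!}X$, then $X\leq2^{3\beta}Y$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\beta^m/m!$. Since $m^m/m!\leq e^{m-1}$, we have
$\varepsilon\leq\frac\beta m(\frac{e\beta}m)^{m-1}\leq\frac\beta m
\leq\min\{\beta,\frac13\}$. Hence
$(1-\varepsilon)^{-1}\leq1+2\varepsilon\leq e^{2\beta}\leq2^{3\beta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Let $\lambda$ be the centre of the box, and replace $f$ by
$e^{-i\lambda\cdot x}f$. This does not change $|f|$, and
Lemma~\ref{lem:bernstein} now applies to $f$ with $\sigma=b/2$. Put
$\beta=a\cdot b$ and $m=\lceil3\beta\rceil$.

For $x\in\TT$ take $y$, $v$ and $E$ from Lemma~\ref{lem:segment}, and apply
Lemma~\ref{lem:lagrange} to $u(t)=f(y+tv)$. By \eqref{eq:chain},
\[
 f^*(x)\leq\Big(\frac{2e}{\eta}\Big)^{m-1}h(x)+R_mf(x).
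\]
Take $L^p(\TT)$-norms. By \eqref{eq:h} and Lemma~\ref{lem:bernstein},
\[
 \|f\|_*\leq\Big(\frac{2e}{\eta}\Big)^{m-1}\eta^{-1/p}\,\|f\|_{L^p(S\cap\TT)}
 +\frac{\beta^m}{m!}\,\|f\|_*.
\]
Since $m-1\leq3\beta$, Lemma~\ref{lem:absorb} yields
\[
 \|f\|_{L^p(\TT)}\leq\|f\|_*
 \leq\Big(\frac{4e}{\eta}\Big)^{3\beta+\frac1p}\|f\|_{L^p(S\cap\TT)}.
\]
Finally, $4e/\eta=4e\cdot4^d/\gamma\leq44^d/\gamma$.\qed

\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

We split $f$ according to the boxes and repeat the preceding argument, with
Theorem~\ref{thm:turan} in place of Lemma~\ref{lem:lagrange}.

Let $\lambda_1,\dots,\lambda_n$ be the centres of the boxes, and put
\[
 \varphi(s)=2(1-|s|)_+-(1-2|s|)_+,\qquad
 \Phi_l(\xi)=\prod_{j=1}^d\varphi\Big(\frac{\xi_j-\lambda_{l,j}}{b_j}\Big).
\]
The de la Vall\'ee Poussin multiplier $\Phi_l$ equals $1$ on the $l$-th box and
vanishes outside $\lambda_l+\prod_j[-b_j,b_j]$. It is the Fourier transform of a
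measure of total variation at most $3^d$, because $(1-|s|)_+$ is the Fourier
transform of a probability density, the Fej\'er kernel. Define $f_l$ by
$\widehat{f_l}=\widehat f\,\Phi_l\prod_{k<l}(1-\Phi_k)$. These multipliers add
up to $1-\prod_k(1-\Phi_k)$, which is $1$ on $\supp\widehat f$. Together with
\eqref{eq:young}, this gives
\begin{equation}\label{eq:split}
 f=\sum_{l=1}^nf_l,\qquad
 \sum_{l=1}^n\|f_l\|_*\leq\sum_{l=1}^n3^d(1+3^d)^{l-1}\|f\|_*\leq4^{dn}\|f\|_*.
\end{equation}
Lemma~\ref{lem:bernstein} applies to $g_l=e^{-i\lambda_l\cdot x}f_l$ with
$\sigma=b$. Put
\[
 K=2600/\eta,\qquad\beta=2(4^dK)^n\,a\cdot b,\qquad m=\lceil3\beta\rceil.
\]

For $x\in\TT$ take $y$, $v$ and $E$ from Lemma~\ref{lem:segment}. In
\[
 f(y+tv)=\sum_{l=1}^ne^{i\lambda_l\cdot(y+tv)}g_l(y+tv)
\]
replace each $g_l(y+tv)$ by its Taylor polynomial of degree $m-1$ at $t=0$, and
call the result $P(t)$. Then $P(0)=f(y)$, and \eqref{eq:chain} gives
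$|P(t)-f(y+tv)|\leq\sum_lR_mg_l(x)$ on $[0,1]$. Moreover, $P$ is annihilated by
$\prod_l(\frac{\mathrm d}{\mathrm dt}-i\lambda_l\cdot v)^m$.
Theorem~\ref{thm:turan} with $N=nm$ therefore gives
\[
 f^*(x)\leq K^{nm-1}\Big(h(x)+\sum_{l=1}^nR_mg_l(x)\Big).
\]
Take $L^p(\TT)$-norms, and use \eqref{eq:h}, Lemma~\ref{lem:bernstein} and
\eqref{eq:split}. Since $K^{nm-1}4^{dn}(2\,a\cdot b)^m\leq\beta^m$, we obtain
\[
 \|f\|_*\leq K^{nm-1+\frac1p}\|f\|_{L^p(S\cap\TT)}+\frac{\beta^m}{m!}\,\|f\|_*.
\]
As $K\geq2$ and $m\leq3\beta+1$, Lemma~\ref{lem:absorb} yields
\[
 \|f\|_{L^p(\TT)}\leq K^{3(n+1)\beta+n-1+\frac1p}\|f\|_{L^p(S\cap\TT)}.
\]
From $6(n+1)\leq12^n$ we get $3(n+1)\beta\leq(12\cdot4^dK)^n\,a\cdot b$. The
theorem follows, because
$K\leq12\cdot4^dK=31200\cdot16^d/\gamma\leq\tilde c^{\,d}/\gamma$.\qed

\section{Proof of Theorem \ref{thm:turan}}\label{sec:turan}

For an entire function $F$ and a real interval $I=[\mu-\rho,\mu+\rho]$ with
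$\rho\geq0$, put
\[
 G(F)=\exp\Big(\frac1{|E|}\int_E\log|F|\Big),\qquad
 M_I(F)=\max_{|z|\leq10}\big|F(z)e^{-i\mu z}\big|\,e^{-\rho|z|}.
\]
The integral is finite unless $F=0$, and we set $G(0)=0$. If
$I'=[\mu'-\rho',\mu'+\rho']$ lies in $I$, then $|\mu-\mu'|\leq\rho-\rho'$, so
$\mu\im z-\rho|z|\leq\mu'\im z-\rho'|z|$. Thus
\begin{equation}\label{eq:monotone}
 M_I(F)\leq M_{I'}(F)\qquad\text{whenever }I'\subset I.
\end{equation}

\begin{lemma}\label{lem:logder}
Let $I=[-\rho,\rho]$, let $F$ be entire with $M_I(F)=1$, and let $\kappa>0$
satisfy $\kappa\geq\max\{\rho,M_I(F')\}$. Then, for both signs,
\[
 G(F'\pm i\rho F)\leq\frac{2600\,\kappa}{|E|}\,G(F).
\]
\end{lemma}

The second step of the proof is Landau's lemma \cite[Section 3.9]{Ti}. The third
adapts the usual harmonic function proof of Kolmogorov's weak type inequality.

\begin{proof}
\emph{Step 1: growth.} Let $U(r)=\max_{|z|\leq r}|F(z)|$. We claim that
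\begin{equation}\label{eq:doubling}
 U(10)\leq e^{34\kappa}U(1).
\end{equation}
Since $U(10)\leq e^{10\rho}\leq e^{10\kappa}$, it suffices to show that
$U(1)\geq e^{-24\kappa}$. Let the maximum defining $M_I(F)$ be attained at
$z_0$, and put $r_0=|z_0|$. Then
\[
 U(r_0)=|F(z_0)|=e^{\rho r_0}\geq1,\qquad|F'(z_0)|\leq\kappa|F(z_0)|.
\]
If $r_0\leq1$, we are done. Otherwise we use that $s\mapsto\log U(e^s)$ is
convex, by the three circles theorem. This function lies above
$s\mapsto\log|F(e^sz_0/r_0)|$ and agrees with it at $s=\log r_0$. Its left
derivative there is therefore at most $r_0|F'(z_0)/F(z_0)|\leq10\kappa$. By
convexity, $U(1)\geq r_0^{-10\kappa}U(r_0)\geq10^{-10\kappa}\geq e^{-24\kappa}$.

\emph{Step 2: zeros.} Choose $z_1$ with $|z_1|\leq1$ and $|F(z_1)|=U(1)$. Let
$w_1,\dots,w_\nu$ be the zeros of $F$ in $|z-z_1|\leq3$, with multiplicity, and
write $F(z)=H(z)\prod_j(z-w_j)$. On the circle $|z-z_1|=9$ we have
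$|z-w_j|\geq6\geq2|z_1-w_j|$. By \eqref{eq:doubling} and the maximum principle,
\[
 |H(z)|\leq2^{-\nu}e^{34\kappa}|H(z_1)|,\qquad|z-z_1|\leq9.
\]
Taking $z=z_1$ gives $\nu\leq50\kappa$. Moreover,
$u=34\kappa-\log|H/H(z_1)|$ is nonnegative and harmonic in $|z-z_1|<3$.
Differentiating its Poisson integral gives
$|\nabla u(z)|\leq6\,u(z_1)/(3-|z-z_1|)^2$. On $[0,1]$ we have $|z-z_1|\leq2$,
so $|H'/H|=|\nabla u|\leq204\kappa$ there. Put
\[
 q_1(z)=\sum_{\im w_j\leq0}\frac1{z-w_j},\qquad
 q_2(z)=\sum_{\im w_j>0}\frac1{z-\overline{w_j}}.
\]
On the real line $F'/F=H'/H+q_1+\overline{q_2}$. Hence, at all but finitely many
points of $[0,1]$,
\begin{equation}\label{eq:quotient}
 |F'/F\pm i\rho|\leq205\kappa+|q_1|+|q_2|.
\end{equation}

\emph{Step 3: the mean over $E$.} Let $\tau=315\kappa/|E|$ and
$u_k=\log|1+iq_k/\tau|$ for $k=1,2$. For $\im z\geq0$, away from the poles,
$iq_k$ has nonnegative real part, so $e^{u_k}\geq\max\{1,|q_k|/\tau\}$. In
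particular, $u_k$ is nonnegative and harmonic in the upper half-plane. Poisson's
formula for the bounded functions $u_k(\cdot+i\varepsilon)$ and Fatou's lemma
give
\[
 \frac1{2\pi}\int_0^1u_k\dd t\leq\frac1\pi\int_\RR\frac{u_k(t)}{1+t^2}\dd t
 \leq u_k(i)\leq\frac{|q_k(i)|}{\tau}.
\]
All poles are at distance at least $1$ from $i$, so
$|q_1(i)|+|q_2(i)|\leq\nu\leq50\kappa$. Therefore
$\int_E(u_1+u_2)\leq100\pi\kappa/\tau\leq|E|$. The right-hand side of
\eqref{eq:quotient} is at most $3\tau e^{u_1+u_2}$. Its geometric mean over $E$
is thus at most $3e\tau\leq2600\kappa/|E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
The function $P$ is entire. Let $I=[\mu_1,\mu_N]$ and $K=2600/|E|$. Since
$|P(0)|\leq M_I(P)$ and $G(P)\leq\sup_E|P|$, it suffices to prove
\begin{equation}\label{eq:induction}
 M_I(P)\leq K^{N-1}G(P).
\end{equation}
We use induction on $N$. If $N=1$, then $P(z)=ce^{i\mu_1z}$, and both sides
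equal $|c|$.

Let $N\geq2$ and $P\neq0$. Multiplying $P$ by $e^{-i\mu z}$ with real $\mu$, and
shifting all $\mu_j$ by $-\mu$, changes neither side of \eqref{eq:induction}. So
we may assume that $I=[-\rho,\rho]$, and also that $M_I(P)=1$. Put
\[
 P_\pm=P'\pm i\rho P,\qquad\kappa=\max\{M_I(P_+),M_I(P_-)\}.
\]
From $2P'=P_++P_-$ and $2i\rho P=P_+-P_-$ we get $M_I(P')\leq\kappa$ and
$\rho\leq\kappa$. If $\kappa=0$, then $P$ is constant and $M_I(P)=G(P)$.

Otherwise choose $Q\in\{P_+,P_-\}$ with $M_I(Q)=\kappa$. It solves the equation
obtained by deleting the factor belonging to $\mu_1$ or to $\mu_N$. The
remaining $N-1$ frequencies span an interval $I'\subset I$. By
\eqref{eq:monotone}, the induction hypothesis and Lemma~\ref{lem:logder},
\[
 \kappa=M_I(Q)\leq M_{I'}(Q)\leq K^{N-2}G(Q)\leq\kappa\,K^{N-1}G(P).
\]
Dividing by $\kappa$ gives \eqref{eq:induction}.
\end{proof}

\end{document}
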